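# Kalb-Ramond field, Ricci flow and dynamical black strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a class of exact solutions of the leading order metric, dilaton and Kalb-Ramond field equations in every dimension $D\ge3$. A solution consists of a generalized Ricci flow on the transverse space, together with a mass density and a string current that obey linear parabolic equations. Locally, the class contains every solution that has a twist-free null direction, parallel for the connection with torsion, along which the dilaton varies. The rotating black strings and black holes of Asrat are members with constant mass density and current. We show that each of them with negative coupling is the end point of an infinite dimensional family of dynamical black strings with the same charges, both in $(2+1)$ dimensions and on $S^3\times\mathcal X_4$ in ten dimensions. These spacetimes are smooth on and outside the event horizon and relax exponentially. Generically they have no continuous symmetry.

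## 1. Introduction

This paper constructs exact rotating black strings that depend on time and on all the coordinates of the horizon.

Our starting point is the work of Asrat [1]. There, stationary black strings and black holes were obtained in a string background $\mathcal A_3\times S^3\times\mathcal X_4$, where $\mathcal A_3$ is a deformation of $AdS_3$ with coupling $\gamma$, and $\mathcal X_4$ is $T^4$ or $K3$. The solutions depend on finitely many constants and leave the internal space untouched. They are locally the black string of Horne and Horowitz [2]. Other stationary solutions appear in [3, 4].

Three earlier constructions contain free functions.

- The travelling waves of Garfinkle [5] and the chiral null models of Horowitz and Tseytlin [6] have a null Killing vector. The black strings among them are extremal.
- Tseytlin [7] showed that a renormalization group flow gives a string background when the flow time is taken to be a null coordinate. These backgrounds have a covariantly constant null vector.
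- The closest work is that of Spindel [8] and of Detournay, Petropoulos and Zwikel [9]. Working in three dimensions, and allowing also a Maxwell field, they found closed form time-dependent black strings governed by a heat operator on a circle of fixed retarded time. We claim no novelty for the local form of those of our solutions that depend only on time and on the coordinate along the string.

We obtain three results. The first is a class of solutions with an arbitrary, possibly evolving, transverse space. It combines the flow of [7] with a mass density and a chiral current, and it allows non-degenerate horizons. The second is a converse, which shows that the class is complete under a geometric hypothesis. The third is global. For every rotation allowed in [1] at negative coupling, we construct regular black strings that relax to the stationary solution. In ten dimensions the free data are functions of eight variables.

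We work throughout at leading order in $\alpha'$. Section two reviews the field equations and the stationary solutions. Section three contains the new solutions and the converse. Section four treats horizons, symmetries and charges. Section five discusses what remains open.

## 2. Stationary black strings

We write $\sigma=-2\Phi$ for the dilaton and $r=e^\sigma$. The action is

$$I=\frac1{2\kappa^2}\int d^Dx\sqrt{-g}\,e^{\sigma}\Big[R+(\nabla\sigma)^2-\tfrac1{12}H^2+c\Big],\qquad H=dB. \tag{2.1}$$

We choose units in which the radius $l$ of [1] equals $2$. Then $c=4/l^2=1$ in three dimensions, and $c=0$ in ten.

Introduce the connection with torsion $D_XY=\nabla_XY-\frac12H(X,Y,\cdot)^\sharp$. Let ${\rm Ric}^D(Y,Z)$ be the trace of $X\mapsto R^D(X,Y)Z$, and set $\mathcal E(Y,Z)={\rm Ric}^D(Y,Z)-(D_Yd\sigma)(Z)$. In components,

$$\mathcal E_{\mu\nu}=R_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma-\tfrac14H_{\mu\rho\lambda}H_\nu{}^{\rho\lambda}-\tfrac12e^{-\sigma}\nabla^\rho(e^\sigma H_{\rho\mu\nu}).$$

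The field equations are

$$\mathcal E=0,\qquad \mathcal C:=\Box\sigma+(\nabla\sigma)^2-\tfrac16H^2-c=0. \tag{2.2}$$

For arbitrary fields, the Bianchi identities give

$$\nabla^\mu(e^\sigma\mathcal E_{[\mu\nu]})=0,\qquad e^{-\sigma}\nabla^\mu(e^\sigma\mathcal E_{(\mu\nu)})=\tfrac12\nabla_\nu({\rm tr}\,\mathcal E-\mathcal C)+\tfrac12H_\nu{}^{\rho\lambda}\mathcal E_{[\rho\lambda]}. \tag{2.3}$$

In three dimensions the Horne-Horowitz solution is

$$ds^2=\frac{dr^2}{\Pi}-\Big(1-\frac{r_+}r\Big)dT^2+\Big(1-\frac{r_-}r\Big)dX^2,\qquad \Pi=(r-r_+)(r-r_-). \tag{2.4}$$

Its axion charge $q=\sqrt{r_+r_-}$ fixes $H$ up to a sign. Let $\bar m=r_++r_-$ and $\tanh\xi=\sqrt{r_-/r_+}$, and define

$$v=T\cosh\xi-X\sinh\xi+\int\frac{r\,dr}{\Pi},\qquad x=X\cosh\xi-T\sinh\xi-\int\frac{q\,dr}{\Pi}.$$

In a suitable gauge for $B$, the solution becomes

$$ds^2=-\Big(1-\frac{\bar m}r\Big)dv^2+\frac{2\,dv\,dr}r+\frac{2q}r\,dx\,dv+dx^2,\qquad B=\frac qr\,dx\wedge dv. \tag{2.5}$$

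Rotation is encoded in the identification

$$(v,x)\sim(v+\beta L,\;x+L),\qquad |\beta|<1. \tag{2.6}$$

We now locate the solutions of [1] in this family. We use the notation of that paper, put $\delta=\rho_+^2-\rho_-^2$, and take $-1\le\gamma<0$.

*The black strings.* In the boosted coordinates $(\hat t,\hat x)$ of [1], set

$$r=(1-\gamma)^2-\frac{4\gamma}{\delta}(\rho^2-\rho_+^2),\qquad T=\frac{\hat t}4\sqrt{\frac{\delta}{|\gamma|}},\qquad X=\frac{\hat x}2\sqrt{\frac{\delta}{|\gamma|}}.$$

This gives (2.4) with $r_\pm=(1\mp\gamma)^2$. Hence

$$\bar m=2(1+\gamma^2),\qquad q=1-\gamma^2,\qquad \beta=-\tanh(\alpha_0+\xi),\qquad \tanh\alpha_0=\rho_-/\rho_+ .$$

For $\gamma>0$ the same local form holds, with $\hat t$ and $\hat x$ exchanging roles.

*The dual black holes.* These also depend on a gauge parameter $\lambda$. Set $r=\rho^2-\rho_-^2$ and

$$\sqrt\delta\,T=\tfrac\delta4\big[1+(1+\gamma)\lambda\big]\hat t-(1+\gamma)\tilde x,\qquad \sqrt\delta\,X=\tfrac\delta4\big[1-(1-\gamma)\lambda\big]\hat t+(1-\gamma)\tilde x .$$

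This gives (2.4) with $r_+=\delta$ and $r_-=0$. Hence $\bar m=\delta$, $q=0$ and $\beta=-(1+\gamma)/(1-\gamma)$.

In both cases $\bar m>2|q|$ and $|\beta|<1$.

## 3. Dynamical solutions

### 3.1. The new solutions

Let $N$ be a manifold of dimension $d=D-2$ with coordinates $y^i$. It carries a Riemannian metric $G$, a two-form $b$, a one-form $p$ and functions $m$ and $U$, all of which depend on $v$. A dot denotes $\partial_v$.

Put $h=d_Nb$ and $f=d_Np$. The symbols $\nabla_i$, $\Delta$, $R_{ij}$ and $R_G$ refer to $G$. Indices on dotted tensors are raised after differentiation. We also set

$$\hat R_{ij}=R_{ij}-\tfrac14h_{ils}h_j{}^{ls}-\tfrac12\nabla^lh_{lij}.$$

Consider the fields

$$\begin{aligned}ds^2&=-\Big(U-\frac mr\Big)dv^2+\frac{2\,dv\,dr}{r}+\frac2r\,p_i\,dy^idv+G_{ij}dy^idy^j,\\ B&=b+\frac1r\,p\wedge dv,\qquad e^{-2\Phi}=r.\end{aligned}\tag{3.1}$$

**Result 1.** *The fields (3.1) solve (2.2) if and only if*

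$$\dot G_{ij}+\dot b_{ij}=2\hat R_{ij},\qquad U=c-R_G+\tfrac5{12}h^2, \tag{3.2}$$

$$\nabla_ip^i=0,\qquad \partial_v(\sqrt G\,p^i)=\sqrt G\,\nabla_j\big(f^{ji}-h^{jil}p_l\big), \tag{3.3}$$

$$\partial_v(\sqrt G\,m)=\sqrt G\,\nabla_i\big(\nabla^im-4\hat R^{ji}p_j+\tfrac13h^2p^i\big). \tag{3.4}$$

The first equation is the generalized Ricci flow, with flow time $-v$. The other equations are linear in $(m,p)$, although no approximation is made. A similar linearity occurs for the generalized Kerr-Schild ansatz of [10].

Given a flow on a compact $N$, the equations for $p$ and $m$ can be solved forward in $v$ for any smooth initial data with $\nabla_ip^i=0$. To see this, add $\sqrt G\,\nabla^i\nabla_jp^j$ to the right side of the evolution equation for $p$, which makes it strictly parabolic. The divergence of $p$ then obeys a homogeneous heat equation, so it remains zero.

The case $m=p=0$ is the construction of [7]. For $p=h=0$, equation (3.4) is Perelman's conjugate heat equation $\dot m=\Delta m-R_Gm$ [11]. For example, for $d\geq2$ the round sphere gives

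$$G=2(d-1)\,v\,g_{S^d},\qquad U=c-\frac d{2v},\qquad m=m_0v^{-d/2}.$$

### 3.2. Derivation

**Frame and connection.** Define

$$a_0=-\tfrac12U\,dv,\qquad a_1=\tfrac12m\,dv+p,\qquad \theta=d\sigma+a_0+r^{-1}a_1,\qquad \mathcal F=da_1+a_0\wedge a_1 .$$

Then

$$ds^2=2\theta\,dv+G,\qquad H=h+dv\wedge\dot b+d\theta\wedge dv,\qquad d\theta=da_0+r^{-1}(\mathcal F-\theta\wedge a_1).$$

Let $(k,n,e_i)$ be the frame dual to $(\theta,dv,dy^i)$, so that $k=\partial_\sigma$. We call combinations of $n$ and the $e_i$ horizontal. Any two frame fields satisfy $[X,Y]=-d\theta(X,Y)k$, and

$$k\sigma=1,\qquad n\sigma=\tfrac12(U-m/r),\qquad e_i\sigma=-p_i/r .$$

Put $S_{ij}=\frac12(\dot G_{ij}+\dot b_{ij})$ and $S=S^i{}_i$. The connection $D$ is

$$Dk=\alpha\,k,\qquad De_j=\omega_j{}^le_l-\Gamma_jk,\qquad Dn=-\alpha\,n+\Gamma^je_j, \tag{3.5}$$

where

$$\alpha=-r^{-1}a_1,\qquad \Gamma_j=\Gamma^0_j+r^{-1}(\Gamma^1_j-p_j\theta),$$
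$$\Gamma^0_j=da_0(\cdot,e_j)+S_{ij}dy^i,\qquad \Gamma^1_j=\mathcal F(\cdot,e_j).$$

Along $N$, $\omega$ is the connection with torsion of $(G,h)$. Its other components are $\omega_j{}^l(n)=S^l{}_j$ and $\omega(k)=0$.

To verify (3.5), note that it preserves the metric. Its torsion on each pair of frame fields equals $-H(X,Y,\cdot)^\sharp$, because the independent non-zero components of $H$ are

$$H(k,n,e_i)=p_i/r,\qquad H(n,e_i,e_j)=\dot b_{ij}+f_{ij}/r,\qquad H(e_i,e_j,e_l)=h_{ijl}.$$

**Curvature.** Let $\Omega$ be the curvature of $\omega$, and let $d_\omega$ be its covariant exterior derivative. Put $\Xi_j=d_\omega\Gamma_j+\alpha\wedge\Gamma_j$. Then (3.5) gives

$$\begin{aligned}{\rm Ric}^D(Y,k)&=d\alpha(k,Y),\\ {\rm Ric}^D(Y,e_j)&=\Omega_j{}^l(e_l,Y)-\Xi_j(k,Y),\\ {\rm Ric}^D(Y,n)&=-d\alpha(n,Y)+\Xi^j(e_j,Y).\end{aligned}$$

Here $d\alpha=-r^{-1}(\mathcal F-\theta\wedge a_1)$. For any form $\psi$ independent of $\sigma$,

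$$(d_\omega+\alpha\wedge)(r^{-1}\psi)=r^{-1}\big(d_\omega\psi+(a_0-\theta)\wedge\psi\big).$$

It follows that

$$\begin{aligned}\Xi_j={}&d_\omega\Gamma^0_j-r^{-2}p_j(\mathcal F-\theta\wedge a_1)\\&+r^{-1}\Big[d_\omega\Gamma^1_j+a_0\wedge\Gamma^1_j-a_1\wedge\Gamma^0_j-p_j\,da_0+\theta\wedge(d_\omega p_j+a_0p_j-\Gamma^1_j)\Big].\end{aligned}\tag{3.6}$$

We now take the field equations in turn.

**The components $\mathcal E(Y,k)$.** We have $d\alpha(k,Y)=-\alpha(Y)=(D_Yd\sigma)(k)$. These components therefore vanish identically.

**The components $\mathcal E(Y,e_j)$.** We have $(D_Yd\sigma)(e_j)=-d_\omega(p_j/r)(Y)+\Gamma_j(Y)$. For $Y=k$, both this expression and the Ricci term vanish.

For horizontal $Y$, (3.6) gives $\Xi_j(k,Y)=d_\omega(p_j/r)(Y)-r^{-1}\Gamma^1_j(Y)$. All dependence on $m$ and $p$ cancels, leaving

$$\mathcal E(Y,e_j)=\Omega_j{}^l(e_l,Y)-\Gamma^0_j(Y). \tag{3.7}$$

In particular $\mathcal E(e_i,e_j)=\hat R_{ij}-S_{ij}$, which is the flow equation in (3.2).

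**The component $\mathcal E(k,n)$.** We find

$${\rm Ric}^D(k,n)=\frac m{2r}-\frac{\nabla_ip^i}r-\frac{|p|^2}{r^2},\qquad (D_kd\sigma)(n)=\frac m{2r}-\frac{|p|^2}{r^2}.$$

This component gives $\nabla_ip^i=0$, which we assume from now on.

**The dilaton equation.** We have $H^2=h^2-6|p|^2/r^2$ and

$$F:=(\nabla\sigma)^2=U-\frac mr+\frac{|p|^2}{r^2},\qquad \Box\sigma+(\nabla\sigma)^2=U+S-\frac{|p|^2}{r^2}. \tag{3.8}$$

Thus $\mathcal C=0$ is equivalent to $U=c-S+h^2/6$. The flow equation gives $S=R_G-h^2/4$, and we obtain the second equation in (3.2).

**The components $\mathcal E(Y,n)$ for horizontal $Y$.** The two contributions are

$$\begin{aligned}{\rm Ric}^D(Y,n)={}&(d_\omega\Gamma^{0j})(e_j,Y)+r^{-2}\mathcal F(Y,p)\\&+r^{-1}\big[\mathcal F(n,Y)+(d_\omega\Gamma^{1j})(e_j,Y)+Sa_1(Y)-p^j\Gamma^0_j(Y)+da_0(Y,p)\big],\\[3pt] (D_Yd\sigma)(n)={}&\tfrac12YU+r^{-2}\mathcal F(Y,p)\\&+r^{-1}\big[p^j\Gamma^0_j(Y)-\tfrac12\big(Ym+ma_0(Y)+Ua_1(Y)\big)\big].\end{aligned}$$

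The terms in $r^{-2}$ cancel in the difference. Call the coefficient of $r^{-1}$ in the difference $\mathcal V(Y)$. To evaluate it we use

$$\mathcal F(n,e_i)=\dot p_i-\tfrac12\partial_im-\tfrac12Up_i,\qquad \mathcal F(e_i,e_j)=f_{ij},\qquad da_0(n,e_i)=\tfrac12\partial_iU,$$
$$(d_\omega\Gamma^{1j})(e_j,e_i)=-\nabla^jf_{ji}-\tfrac12h_{ijl}f^{jl},\qquad (d_\omega\Gamma^{1j})(e_j,n)=\nabla^i\mathcal F(n,e_i)-\tfrac12\dot b^{ij}f_{ij}.$$

The result is

$$\begin{aligned}\mathcal V(e_i)&=\dot p_i+Sp_i-2S_{ij}p^j-\nabla^jf_{ji}-\tfrac12h_{ijl}f^{jl},\\ 2\mathcal V(n)&=\dot m+Sm-\Delta m+2\nabla^i\dot p_i-\dot b^{ij}f_{ij}-2p^i\partial_iU .\end{aligned}\tag{3.9}$$

The flow gives $\dot b_{ij}=-\nabla^lh_{lij}$. With this, $\mathcal V(e_i)=0$ is the evolution equation in (3.3).

In the second line of (3.9) we substitute

$$\nabla^i\dot p_i=\nabla_i(\dot G^{ij}p_j)-p^i\partial_iS,\qquad \dot b^{ij}f_{ij}=2\nabla_i(\dot b^{ij}p_j),\qquad U=c-S+\tfrac16h^2 .$$

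The first relation is the $v$ derivative of $\nabla_ip^i=0$, and the second follows from $\nabla_i\dot b^{ij}=0$. Since $\dot G_{ij}-\dot b_{ij}=2\hat R_{ji}$, the equation $\mathcal V(n)=0$ becomes (3.4).

**The remaining terms.** We are left with $\mathcal E(n,e_j)$ and the $r$-independent part of $\mathcal E(Y,n)$. They contain neither $m$ nor $p$, so we may evaluate them at $m=p=0$. Then $k$ is covariantly constant, and

$$\mathcal E=dv\otimes A+A'\otimes dv+C\,dv\otimes dv,$$

where $A$ and $A'$ are one-forms on $N$, and none of $A,A',C$ depends on $\sigma$. Moreover ${\rm tr}\,\mathcal E=\mathcal C=0$.

We use the identities (2.3) together with $k\sigma=1$. The $e_j$ component of the first identity gives $A=A'$. The $e_j$ component of the second gives $A+A'=0$. The $n$ component of the second then gives $C=0$. This proves Result 1.

### 3.3. Completeness of the class

In the chiral null models, a null vector is parallel for $D$. Equation (3.5) shows that here only its direction is parallel. This weaker property characterizes the solutions.

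**Result 2.** *Suppose that a solution of (2.2) has a hypersurface orthogonal null line field that is preserved by $D$, and that $d\sigma$ does not vanish on it. Then, locally and up to a gauge transformation of $B$, the solution has the form (3.1), with (3.2)–(3.4).*

To prove this, normalize the generator $k$ by $k\sigma=1$, and write $Dk=\alpha\,k$. The equation $\mathcal E(\cdot,k)=0$ reads $\iota_kd\alpha=-\alpha$. Hence

$$\alpha(k)=0,\qquad \mathcal L_k\alpha=-\alpha .$$

The symmetric and antisymmetric parts of $Dk=\alpha\,k$ give

$$\mathcal L_kg=\alpha\otimes k^\flat+k^\flat\otimes\alpha,\qquad dk^\flat=\alpha\wedge k^\flat-\iota_kH. \tag{3.10}$$

In particular $\mathcal L_kk^\flat=0$. Hypersurface orthogonality then gives $k^\flat=w\,dv$ for a positive function $w$ with $kw=0$.

Choose coordinates $(v,\sigma,y^i)$ with $k=\partial_\sigma$. By (3.10), both $G_{ij}=g_{ij}$ and $\sqrt{-g}$ are independent of $\sigma$, and

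$$\iota_kH=\chi\wedge k^\flat,\qquad \chi=\alpha-d\ln w .$$

The $(i,v)$ component of the equation $\partial_\mu(\sqrt{-g}\,e^\sigma H^{\mu\nu\rho})=0$ now says that $e^\sigma\chi_i$ is independent of $\sigma$. The same is true of $e^\sigma\alpha_i$. Therefore $e^\sigma\partial_i\ln w$ is independent of $\sigma$, which forces $\partial_iw=0$. We redefine $v$ so that $w=1$.

The metric is now $2\,dv\,(d\sigma+a)+G$ for a one-form $a$ with $a(k)=0$. By (3.10), $\partial_\sigma a=\alpha$. Hence $a=a_0+r^{-1}a_1$, with $a_0$ and $a_1$ independent of $\sigma$. A $v$-dependent change of the coordinates $y^i$ removes the $dy^i$ components of $a_0$.

Finally, $H-da\wedge dv$ is closed and is annihilated by $k$. It is therefore locally the exterior derivative of a two-form $b$ in the variables $(v,y)$. A gauge transformation removes the $dv$ components of $b$. The fields now have the form (3.1), and Result 1 completes the proof.

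In $(2+1)$ dimensions $k^\flat\wedge\iota_kH=0$ identically. By (3.10), hypersurface orthogonality is then automatic.

## 4. Dynamical rotating black strings

We now take $N=\mathbb R_x\times\mathcal M$ and impose (2.6). Here $\mathcal M$ is compact and connected, and it carries fixed fields with $\hat R_{ij}=0$ and $U=1$. The cases relevant to [1] are a point, and $S^3\times\mathcal X_4$ with $S^3$ of radius $2$ and $h$ equal to its volume form.

Equations (3.3) and (3.4) reduce to

$$\dot m=\Delta m,\qquad \dot p=-\mathcal Kp,\qquad \nabla_ip^i=0, \tag{4.1}$$

where

$$\mathcal Kp_i=-\Delta p_i+R_{ij}p^j-\tfrac12h_{ijl}f^{jl}.$$

Define $D'_ip_j=\nabla_ip_j-\frac12h_{ijl}p^l$. Expanding $D'^*D'$ and using $\hat R_{ij}=0$ gives

$$\mathcal K=D'^*D'\ge0 .$$

Thus the flux produces no growing mode. The operator $\mathcal K$ preserves divergence-free forms, and $\mathcal K\,d\varphi=-d\Delta\varphi$.

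For $\beta=0$, the dispersion relation of (4.1) agrees with the diffusion pole of little string theory found in linear response in [12].

### 4.1. Solutions with rotation

The coordinate $t=v-\beta x$ is invariant under (2.6). Let $\nu\in(2\pi/L)\mathbb Z$, and let $\mu\ge0$ be an eigenvalue on $\mathcal M$. A mode proportional to $e^{i\nu x-st}$ solves (4.1) when

$$-s=(i\nu+\beta s)^2-\mu .$$

We take the root

$$s=\frac{\sqrt{1+4\beta^2\mu+4i\beta\nu}-1-2i\beta\nu}{2\beta^2}, \tag{4.2}$$

with the principal square root, and $s=\mu+\nu^2$ when $\beta=0$.

Since ${\rm Re}\sqrt z=\sqrt{(|z|+{\rm Re}\,z)/2}$, the real part of $s$ increases with $\mu$ and with $|\nu|$. It vanishes only at $\mu=\nu=0$. Hence there is an $s_1>0$ such that ${\rm Re}\,s\ge s_1$ for all other modes.

Let $\varphi$ be an eigenfunction of $-\Delta$ on $\mathcal M$, and let $\varpi$ be a divergence-free eigenform of $\mathcal K$ on $\mathcal M$. In each case denote the eigenvalue by $\mu$. The modes are

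$$m=\varphi\,e^{i\nu x-st},\qquad p=\varpi\,e^{i\nu x-st},\qquad p=\big[\mu\varphi\,dx+(i\nu+\beta s)\,d\varphi\big]e^{i\nu x-st}, \tag{4.3}$$

together with $p=q\,dx$ for constant $q$.

Any real sum of these modes with rapidly decreasing coefficients is a smooth solution on $t\ge0$. With all its derivatives, it converges at the rate $e^{-s_1t}$ to a pair $(\bar m,\bar p)$. Here $\bar m$ is constant and $D'\bar p=0$, so that $|\bar p|$ is constant too.

The value of $m$ at $t=0$ is an arbitrary smooth function on $S^1\times\mathcal M$. If we omit the zero modes of $\mathcal K$ on $\mathcal M$, then $\bar p=q\,dx$, and the limit is the solution (2.5) times $\mathcal M$.

Put $p_*=\sup|p|$ and $r_0=\frac12\inf m$, both taken over $t\geq0$. We assume

$$r_0>p_* . \tag{4.4}$$

This condition holds in a neighbourhood of each solution of section two with $-1\le\gamma<0$. Define

$$u=t-\ln\frac{r-|\beta|p_*}{r_0-|\beta|p_*},\qquad \mathcal W=\{u\ge0,\ r>r_0\}.$$

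On $\mathcal W$ we have $t\ge u\ge0$, so the fields are smooth there.

**Result 3.** *Assume (4.4). Then:*

1. *The slice $u=0$ is spacelike, and $\mathcal W$ lies in its future domain of dependence.*
2. *$\mathcal W$ contains a black hole. On the slices of constant $u$, its event horizon converges at the rate $e^{-s_1u}$ to $r=\frac12\big(\bar m+\sqrt{\bar m^2-4|\bar p|^2}\big)$.*
3. *For an open and dense set of mode coefficients, no non-zero Killing vector preserves the dilaton.*
4. *The mass and angular momentum are conserved, and they equal those of the stationary limit.*

The next three subsections prove these statements.

### 4.2. The horizon

Let $z=1-|\beta|p_*/r$, so that $du=dt-d\sigma/z$. For $r\ge r_0$ we have

$$(\nabla t)^2=\beta^2,\qquad \nabla t\cdot\nabla\sigma=1+\frac{\beta p_x}r\ge z,\qquad F\le\Big(1-\frac{p_*}r\Big)^2\le z^2 .$$

Therefore

$$(\nabla u)^2\le\beta^2-2+1<0,$$

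and $u$ is a time function. We orient time so that $u$ increases to the future. The vector $-k$ is then future directed, and $r$ decreases along it. Wherever $F<0$, the gradient of $r$ is timelike, so $r$ decreases along every future directed causal curve.

At $r=r_0$ we have $r^2F\le p_*^2-r_0^2<0$. Hence no past directed causal curve leaves $\mathcal W$ through $r=r_0$.

In the coordinates $(u,\sigma,y)$, the metric and its inverse are bounded on $\mathcal W$, and $(\nabla u)^2$ is bounded away from zero. Causal curves therefore have bounded speed with respect to $u$. Every past inextendible causal curve thus reaches $u=0$, which proves the first statement.

Now fix $u_1\ge0$. Let $m_\pm$ and $p_\pm$ be the suprema and infima of $m$ and $|p|$ over $t\ge u_1$. Define

$$r_{\rm in}=\tfrac12\Big(m_-+\sqrt{m_-^2-4p_+^2}\Big),\qquad r_{\rm out}=\tfrac12\Big(m_++\sqrt{m_+^2-4p_-^2}\Big).$$

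Consider a point with $u=u_1$. Its causal future lies in $t\ge u_1$.

Suppose first that $r<r_{\rm in}$ at this point. On the whole interval $r_0\le r<r_{\rm in}$ we have $r^2F\le r^2-m_-r+p_+^2<0$. Then $r$ decreases along every future directed causal curve from the point, and nothing escapes.

Suppose instead that $r>r_{\rm out}$. Follow the future directed null vector $Z=\nabla\sigma-\frac12Fk$, which satisfies

$$Zv=1,\qquad Z\sigma=\tfrac12F,\qquad Zy^i=-p^i/r .$$

Along its integral curve $F$ has a positive lower bound, so $r$ grows exponentially. Then $F=1+O(1/r)$, and $v-2\sigma$ tends to a finite limit. This is the retarded time of the asymptotic metric $-dv^2+2\,dv\,d\sigma+G$, so the curve reaches future null infinity.

The event horizon on the slice $u=u_1$ therefore lies in $r_{\rm in}\le r\le r_{\rm out}$. Both bounds converge at the rate $e^{-s_1u_1}$ to the stated radius. This proves the second statement.

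The limiting horizon is non-degenerate, since $\bar m>2|\bar p|$. The scalar curvature is

$$R=\frac{h^2}4+\frac mr-\frac{7|p|^2}{2r^2}.$$

It is bounded on $\mathcal W$ and diverges only at $r=0$.

### 4.3. Absence of symmetry

By (3.8),

$$m=r\big[2-2(\nabla\sigma)^2-\Box\sigma\big].$$

So $m$ is a scalar invariant of the metric and the dilaton. In particular, its variation cannot be removed by a change of coordinates.

For any function $\psi(v,y)$ one finds $r^{-1}\nabla^\mu(r\nabla_\mu\psi)=\dot\psi+\Delta\psi$. On solutions of the heat equation this equals $2\dot\psi$. By induction, every $\partial_v^jm$ is an invariant. A Killing vector that preserves $\sigma$ therefore annihilates

$$r,\quad m,\quad \partial_vm,\quad\dots,\quad\partial_v^{\,d}m .$$

If these $D$ functions have independent differentials at one point, the Killing vector vanishes on an open set, and hence everywhere.

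Fix a point with $t>0$. The Jacobian of the last $d+1$ functions with respect to $(v,y)$ has rows $(\Delta^{j+1}m,\ \partial_i\Delta^jm)$ for $j=0,\dots,d$. These entries are linearly independent functions of the spatial jet of $m$ at the point. The determinant is thus a non-zero polynomial in that jet.

It remains to show that finite sums of modes realize every finite spatial jet. Suppose that a differential operator in $x$ and the coordinates of $\mathcal M$, evaluated at the point, annihilates all the scalar modes.

For fixed $\varphi$, the derivative $\partial_x$ acts on the modes by the numbers $i\nu+\beta s$. These are distinct for distinct $\nu$, since each determines $s$ and then $\nu$. So the coefficient of each power of $\partial_x$ annihilates every eigenfunction $\varphi$ at the point. Eigenfunctions span a dense subspace of $C^\infty(\mathcal M)$, so the operator is zero.

The determinant is therefore a non-zero continuous polynomial in the mode coefficients. It is non-zero on an open and dense set, which proves the third statement.

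### 4.4. Mass and angular momentum

We use the Brown-York tensor [13] on the surfaces of constant $r$. Let $\gamma_{ab}$ be their induced metric and $K_{ab}=\nabla_a\nabla_b\sigma/\sqrt F$ their extrinsic curvature. After subtracting the linear dilaton vacuum, the tensor is

$$\tau_{ab}=-\lim_{r\to\infty}\frac r{\kappa^2}\Big[K_{ab}-\big(K+\sqrt F-1\big)\gamma_{ab}\Big].$$

To order $1/r$,

$$K_{vv}=-\frac{m+\dot m}{2r},\qquad K_{vi}=-\frac{p_i+\partial_im}{2r},\qquad K_{ij}=-\frac{\nabla_{(i}p_{j)}}r,\qquad K+\sqrt F-1=\frac{\dot m}{2r}.$$

Hence

$$2\kappa^2\tau_{vv}=m,\qquad 2\kappa^2\tau_{vi}=p_i+\partial_im,\qquad 2\kappa^2\tau_{ij}=2\nabla_{(i}p_{j)}+\dot m\,G_{ij}. \tag{4.5}$$

By (4.1), the currents $\tau_{av}$ and $\tau_{ax}$ are conserved in the boundary metric $-dv^2+G$. Their charges may therefore be evaluated as $t\to\infty$.

Put $q=\bar p_x$. In the frame where (2.6) is purely spatial, and per unit volume of $\mathcal M$, the charges are

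$$M=\frac{L\,(\bar m+2\beta q)}{2\kappa^2\sqrt{1-\beta^2}},\qquad J=-\frac{L^2\big[\beta\bar m+(1+\beta^2)q\big]}{4\pi\kappa^2}. \tag{4.6}$$

This proves the fourth statement.

As a check, take $\kappa^2=\pi$ and give the angular coordinates of [1] period $2\pi$. Then (4.6) gives $J=\rho_+\rho_-$ for the solution with $\gamma=-1$, and $J=1-\gamma^2$ for the dual black holes. Both values agree with [1].

The mass (4.6) is positive by (4.4). It differs from the masses in [1], which use a different subtraction and a different time coordinate. Our reference surface has the same induced metric and dilaton as the boundary.

## 5. Discussion

We have replaced the constants $\bar m$ and $q$ of the stationary black string by a function and a one-form, and allowed the transverse space to evolve. The full nonlinear field equations then reduce to the flow (3.2) and the linear system (3.3)–(3.4). By Result 2, there are no other solutions with a twist-free parallel null direction along which the dilaton varies. By Result 3, every black string and black hole of [1] with $-1\le\gamma<0$ is the late time limit of an infinite dimensional family of regular black strings with the same charges.

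The growth of modes in retarded time was interpreted in [8] as an instability. Time reversal exchanges those modes with modes that decay in advanced time. Result 3 shows that, in this orientation, they give spacetimes with a regular future horizon. Since our solutions are special, this does not settle stability under arbitrary perturbations.

Several other questions remain open. We have not determined the $\alpha'$ corrections. Our global results assume a fixed transverse geometry, so the causal structure for a non-trivial flow is still to be found. Finally, using the connection with the opposite torsion gives a second family of deformations of the same black string. We do not know whether the two families can be superposed in closed form.
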